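# Size-Change Termination on Finite Data Is Undecidable at Higher Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size-change principle decides the termination of a first-order program once its data are abstracted to their sizes. Its higher-order versions all discard further information. We prove that, on finite data, this loss cannot be avoided. Termination is $\Pi^0_1$-complete for nondeterministic simply typed programs of order 4 whose only operation on natural numbers is to decrease them. It is $\Pi^1_1$-complete at order 5 when values of unknown size are allowed. With arbitrary size-change graphs it is undecidable at order 3, even when required on all well-founded orders. The same construction shows that strong normalization in the $\lambda\Pi$-calculus modulo rewriting is undecidable for orthogonal systems in which one rule matches a successor, no other rule matches anything, and no rule builds data.

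## 1 Introduction

The size-change principle of Lee, Jones and Ben-Amram [16] proves termination in two steps. First, the program is abstracted: tests are forgotten, and one only records which values are smaller than, or at most equal to, which earlier values. Second, the abstract program is checked for termination.

At first order, the second step loses nothing. The abstract program terminates on the natural numbers iff it terminates on every well-founded order, and this is decidable [16, 4]. No better criterion can be built on the same information.

Proof assistants and functional languages need the principle at higher types. It was extended to the untyped $\lambda$-calculus by Jones and Bohr [11], to ML programs by Sereni and Jones [20], and to Martin-Löf's type theory by Wahlstedt [21]. Blanqui, Genestier and Hermant [6] combined it with dependency pairs to prove strong normalization in the $\lambda\Pi$-calculus modulo rewriting ($\lambda\Pi/\mathcal R$), the calculus of Dedukti. They conclude with examples that call for a finer tracking of sizes.

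Each of these criteria approximates the way values travel through functions. In [6], for instance, the missing arguments of a partial application are treated as arbitrary. This raises the question of whether such refinements have a decidable limit, that is, whether the second step can be made exact again.

There were reasons to hope so. The control flow of simply typed recursive programs can be analyzed exactly [19], and so can some unboundedness properties [7]. Moreover, an abstract program can neither increment a number nor test it, and the usual undecidability proofs need at least one of these operations.

We show that, on finite data, the answer is negative:

- Termination is $\Pi^0_1$-complete for programs of order 4 that can only decrease their input.
- It is $\Pi^1_1$-complete for programs of order 5 that may also create values of unknown size.
- If a new value may be bounded by two old ones, as size-change graphs allow, it is undecidable at order 3. This holds on the natural numbers and on arbitrary well-founded data.

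The first result carries over to strong normalization in $\lambda\Pi/\mathcal R$, for orthogonal and simply typed rules. To our knowledge, these are the first undecidability results for size-change abstractions with neither increments nor tests.

The proofs rest on one observation. A closure can store the whole history of a computation, and so compare each new tuple of values with all earlier ones. The comparisons can only say that a new value is small. Still, they can force the pairs of values that recur to form an antichain. On an antichain the second coordinate reverses the first, so equality, zero and successor become expressible.

**Outline.** The main results are Theorems 11 and 14. Section 2 defines the abstract programs. Section 3 introduces register systems with a condition on their history and shows that they simulate counter machines. Section 4 compiles register systems into programs and gives matching upper bounds. Section 5 treats $\lambda\Pi/\mathcal R$. Section 6 compares these results with earlier work, and Section 7 states what they leave unanswered.

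## 2 Size-change programs

We write programs in continuation-passing style, with call-by-name evaluation.

**Definition 1 (Size-change program).** The *sorts* are $\delta$ (data), $o$ (computations), and $A\Rightarrow B$ with $B\ne\delta$. The sorts $\delta$ and $o$ have order 0, and $\mathrm{ord}(A\Rightarrow B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$.

A *program* has finitely many symbols, of sorts other than $\delta$, including a start symbol $S:\delta\Rightarrow o$. It has finitely many rules $F\,x_1\dots x_n\to t$, where both sides have sort $o$ and the $x_i$ are distinct. The term $t$ is built by application from the $x_i$, the symbols and the primitives

$$\mathsf{dec}:\delta\Rightarrow(\delta\Rightarrow o)\Rightarrow o,\qquad \mathsf{any}:(\delta\Rightarrow o)\Rightarrow o,\qquad \mathsf{meet}:\delta\Rightarrow\delta\Rightarrow(\delta\Rightarrow o)\Rightarrow o.$$

The *order* of a program is the largest order of its symbols. A program is *plain* if its only primitive is $\mathsf{dec}$.

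Given a well-founded order $W$, we add the elements of $W$ as constants of sort $\delta$. A *run* is a sequence of steps between closed terms of sort $o$, all at the root:

$$\begin{array}{ll}
F\,\vec v\leadsto t[\vec v/\vec x]&\text{for a rule }F\,\vec x\to t,\\
\mathsf{dec}\,a\,v\leadsto v\,b&\text{for }b<a,\\
\mathsf{any}\,v\leadsto v\,b&\text{for }b\in W,\\
\mathsf{meet}\,a\,a'\,v\leadsto v\,b&\text{for }b\le a\text{ and }b\le a'.
\end{array}$$

The program *terminates on $W$* if no $S\,a$ with $a\in W$ has an infinite run.

A symbol with several rules models a forgotten test. The primitive $\mathsf{dec}$ models pattern matching. It blocks on a minimal element, and the program cannot observe this. The primitive $\mathsf{any}$ models a value about which nothing is known, and $\mathsf{meet}$ models *fan-in*, that is, two arcs of a size-change graph with the same target.

The first-order setting of [16] is the case where all parameters are data and each right-hand side is a chain of primitives followed by one call.

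Replacing each element by its rank turns a run over $W$ into a run over the ordinals. We may therefore assume that $W$ is an ordinal.

We write $\lambda a.\,t$, with $a:\delta$, for $G\,\vec y$, where $\vec y$ are the other variables of $t$ and $G$ is a new symbol with the rule $G\,\vec y\,a\to t$. This does not raise the order of a program.

**Example 2.** Consider the plain program

$$\begin{array}{ll}
\mathsf{Zero}\,a\,u\to u,&\mathsf{Next}\,t\,a\,u\to\mathsf{dec}\,a\,(\lambda a'.\,t\,a'\,u),\\
S\,a\to\mathsf{Loop}\,\mathsf{Zero}\,a,\qquad&\mathsf{Loop}\,t\,a\to t\,a\,(\mathsf{Loop}\,(\mathsf{Next}\,t)\,a).
\end{array}$$

Round $n$ decreases a copy of the input $n$ times. The program terminates on $\mathbb N$, although no argument of $\mathsf{Loop}$ ever decreases. It does not terminate on $\omega+1$. So finite data and well-founded data, which agree at first order, must now be distinguished.

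## 3 Register systems with history

In this section, tuples consist either of ordinals or of integers, and are compared componentwise.

**Definition 3 (Register system).** Fix a number $k$ of registers, a *new* tuple $\vec x$ and an *old* tuple $\vec y$. An *atom* is $x_p\le y_j$ or $x_p<y_j$. A *clause* is a conjunction of atoms. A *condition* is a positive Boolean combination of atoms, which we keep as a disjunction of clauses.

A *register system* consists of a finite set of states with an initial state, finitely many transitions $(q,\gamma,q')$ where $\gamma$ is a clause, and a *history condition* $\Phi$.

A *trace in* a set $V$ of tuples is an infinite sequence $(q_n,\vec a_n)_{n\ge0}$, with $\vec a_n\in V$, such that:

- for each $n$, some transition $(q_n,\gamma,q_{n+1})$ satisfies $\gamma(\vec a_{n+1},\vec a_n)$;
- $\Phi(\vec a_m,\vec a_n)$ holds for all $m>n$.

The trace is *initial* if $q_0$ is the initial state.

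Conditions are *monotone*: they remain true when the new tuple decreases or the old tuple increases.

### Encoding counters

A *point* is a pair of registers $e=(e^+,e^-)$. We mark the points of the new tuple with a prime, and abbreviate

$$\begin{array}{ll}
e'\preceq f\ \text{ for }\ e'^+\le f^+,\qquad& e'\prec f\ \text{ for }\ e'^+<f^+,\\
e'\succeq f\ \text{ for }\ e'^-\le f^-,& e'\succ f\ \text{ for }\ e'^-<f^-.
\end{array}$$

We write $e'\approx f$ for $e'\preceq f\wedge e'\succeq f$. All five relations are clauses. If each number $n$ is coded by $(n,B-n)$, for a fixed $B$, they become $\le$, $<$, $\ge$, $>$ and $=$.

We use machines with three counters. A transition applies one operation to each counter: keep, increment, decrement (if it is positive), test (that it is zero), or reset.

A *core* consists of seven points $z,c_1,d_1,c_2,d_2,c_3,d_3$. The *intended core* of a configuration has $z$ coding $0$, $c_r$ coding the value of counter $r$, and $d_r$ coding that value plus one.

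Let $\Phi_0$ be the conjunction of the following conditions, for all points $e'$ of the new core, all points $f$ of the old core, and $r=1,2,3$:

$$\begin{array}{ll}
(\Phi1)& e'\prec f\ \vee\ e'\approx f\ \vee\ e'\succ f,\\
(\Phi2)& e'\succeq z,\\
(\Phi3)& (e'\preceq c_r\wedge e'\prec d_r)\ \vee\ (e'\succ c_r\wedge e'\succeq d_r).
\end{array}$$

Note that $(\Phi1)$ fails exactly when $e'\ge f$ componentwise and $e'\ne f$.

The *clause of a machine transition* is the conjunction, over $r$, of the following:

| Operation on counter $r$ | Clause |
|---|---|
| keep | $c_r'\approx c_r$ |
| increment | $c_r'\approx d_r$ |
| decrement | $d_r'\approx c_r\wedge c_r'\preceq c_r$ |
| test | $c_r'\approx c_r\wedge c_r'\approx z$ |
| reset | $c_r'\approx z$ |

Any two intended cores satisfy $\Phi_0$, and the intended cores of a computation step satisfy the clause of its transition. The converse is as follows.

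**Lemma 4 (Decoding).** Let $(q_n,\vec a_n)_{n\ge0}$ be a sequence of states and cores in which each step satisfies the clause of a machine transition from $q_n$ to $q_{n+1}$. Assume that $\Phi_0(\vec a_m,\vec a_n)$ holds for *all* $m$ and $n$. Let $X$ be the set of points that occur, and assume that $X$ is finite or that its first coordinates are natural numbers.

Then $X$ is linearly ordered by first coordinates. Replacing each $c_r$ by its rank in $X$ gives a computation of the machine, with the same transitions. Each $z$ has rank 0, and $\approx$ is equality on $X$.

*Proof.* By $(\Phi1)$, used in both directions, distinct points of $X$ are incomparable componentwise. So they have distinct first coordinates, and $e^+<f^+$ iff $e^->f^-$. Hence $X$ is a chain of type at most $\omega$, on which $\preceq,\prec,\succeq,\succ,\approx$ are the relations $\le,<,\ge,>,=$ between ranks.

By $(\Phi2)$, each $z$ is the least element of $X$. Taking $e'=c_r$ in $(\Phi3)$ gives $c_r\prec d_r$. The same condition says that every point above $c_r$ is at least $d_r$. So $d_r$ is the successor of $c_r$ in $X$. Each clause of the table now expresses its operation exactly. ∎

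### Halting

**Lemma 5.** From a deterministic two-counter machine $M$, one can compute a register system $\mathcal A_M$ such that:

(a) if $M$ halts from zero counters, then $\mathcal A_M$ has an initial trace in $\{0,\dots,B\}^{14}$ for some $B\in\mathbb N$;

(b) if $\mathcal A_M$ has a trace in the ordinals, then $M$ halts from zero counters.

*Proof.* Add to $M$ a third counter, incremented by each of its transitions. Add a transition from the halting state to the initial state that resets all three counters. The system $\mathcal A_M$ has the states of this machine, one core as registers, the clauses of its transitions, and the history condition $\Phi_0$.

(a) The extended machine runs forever with all counters below some $B$. Take the intended cores, coding $n$ by $(n,B-n)$.

(b) Suppose that infinitely many distinct points occur in the trace. Then we can pick distinct points $e_1,e_2,\dots$ from strictly later and later cores. By Dickson's lemma for pairs of ordinals, $e_i\le e_j$ componentwise for some $i<j$. This contradicts $(\Phi1)$.

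So only finitely many cores occur. After dropping a prefix of the trace, each remaining core occurs infinitely often. Any two of them then occur in both orders, and Lemma 4 gives an infinite computation with bounded counters.

Since the third counter is bounded, the reset transition is taken infinitely often. Between two consecutive resets, $M$ goes from its initial configuration to its halting state. ∎

### Recurrence

Consider a nondeterministic two-counter machine in which some transitions are *accepting*. A computation from the initial configuration is *recurring* if it takes infinitely many accepting transitions. The existence of a recurring computation is $\Sigma^1_1$-hard [9, 1].

Such a computation may have unbounded counters, so we now let second coordinates be negative. We use 18 registers: a core, a further point $w$, and two registers $g$ and $\ell$. Let $V_\infty$ be the set of integer tuples such that $g,\ell\ge0$ and each of the eight points satisfies

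$$e^-\le0\le e^++e^-.$$

For each $n$, only finitely many points satisfy these inequalities and $e^+\le n$.

**Lemma 6.** From a nondeterministic two-counter machine $M$ with accepting transitions, one can compute a register system $\mathcal B_M$ such that:

(a) if $M$ has a recurring computation, then $\mathcal B_M$ has an initial trace in $V_\infty$;

(b) if $\mathcal B_M$ has a trace in $V_\infty$, then $M$ has a recurring computation.

*Proof.* Add a third counter, incremented by each transition of $M$. Call these transitions *ordinary*. From every state, add a *restart* transition to the initial state that resets all counters.

Each transition of $\mathcal B_M$ carries the clause of the corresponding machine transition, together with:

- $\ell'<\ell$ and $w'\succeq w$, if it is ordinary;
- also $g'<g$, if it is ordinary and not accepting;
- $w'\succ w$ and $w'\preceq c_3$, if it is a restart.

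The history condition is the conjunction of $\Phi_0$ and

$$\begin{array}{ll}
(\Phi4)& z'\preceq z,\\
(\Phi5)& c_r'\succ c_r\ \vee\ d_r'\preceq d_r\qquad(r=1,2,3),\\
(\Phi6)& c_3'\prec c_3\ \vee\ c_3'\succ c_3\ \vee\ g'\le g.
\end{array}$$

(a) Fix a recurring computation and code $n$ by $(n,-n)$. For $t=1,2,\dots$, perform its first $t$ steps and then restart. In round $t$, after $n$ steps, take the intended core, let $w$ code $t-1$, and let $\ell=t-n$. Let $g$ be the number of non-accepting steps that remain before the next accepting step of the fixed computation. Since $g$ depends only on $n$, which $c_3$ codes, $(\Phi6)$ holds. The other conditions are immediate.

(b) Ordinary transitions decrease $\ell\ge0$, so the trace contains infinitely many restarts. Call *epoch* the part of the trace between two consecutive restarts, and number the tuples of each epoch from 0.

The register $w^-$ is at most 0, never increases, and decreases at each restart. After the $t$-th restart we thus have $w^+\ge-w^-\ge t$. Hence

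$$c_3^+\ge t\quad\text{just before the $t$-th restart.}\tag{$*$}$$

By $(\Phi2)$ and $(\Phi4)$, neither coordinate of $z$ ever increases, so $z$ is eventually constant. We ignore the epochs up to the one in which it takes its final value.

We build infinite sets of epochs $I_0\supseteq I_1\supseteq\cdots$. The epochs of $I_n$ will start with the same $n$ ordinary transitions, and agree on the core and on $g$ at positions $0,\dots,n$.

Suppose first that we have infinitely many epochs in which $c_1^+,c_2^+,c_3^+$ are bounded at position $n$. Infinitely many of them agree on $c_1,c_2,c_3$ at that position. Among these, by $(\Phi5)$ and $(\Phi6)$, the values of $d_r^+$ and $g$ at position $n$ do not increase from one epoch to a later one. So infinitely many of them agree on the whole core and on $g$.

At position 0 the restart clause gives $c_r^+\le z^+$, and we obtain $I_0$. Given $I_n$, all but finitely many of its epochs continue beyond position $n$, by $(*)$. Infinitely many of those take the same next transition. Its clause bounds each $c_r^+$ at position $n+1$ by a coordinate of the common core at position $n$. We obtain $I_{n+1}$.

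The common values form an infinite sequence that starts in the initial state and follows ordinary transitions. Each of its cores occurs in infinitely many epochs, so any two of them satisfy $\Phi_0$ in both orders. By Lemma 4, the sequence is a computation of $M$. Its counters start at zero, because $c_r\approx z$ at position 0. Finally, $g\ge0$ decreases at each non-accepting step, so the computation is recurring. ∎

## 4 Undecidability theorem

To compile a register system, a program must take minima, subtract one, and remember the history. With $\mathsf{meet}$, a register can simply be a datum. Without it, we represent registers by closures.

A *cost* is a term of sort $C=\delta\Rightarrow o\Rightarrow o$ built from $\mathsf{Zero}$ by $\mathsf{Next}$ and $\mathsf{Both}$. A *bound* is a term of sort $C\Rightarrow o\Rightarrow o$ built from terms $\mathsf{Val}\,a$, with $a\in\mathbb N$, by $\mathsf{Next}'$ and $\mathsf{Both}'$. The rules are

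$$\begin{array}{ll}
\mathsf{Zero}\,a\,u\to u,&\mathsf{Val}\,a\,t\,u\to t\,a\,u,\\
\mathsf{Next}\,t\,a\,u\to\mathsf{dec}\,a\,(\lambda a'.\,t\,a'\,u),\qquad&\mathsf{Next}'\,X\,t\,u\to X\,(\mathsf{Next}\,t)\,u,\\
\mathsf{Both}\,t\,t'\,a\,u\to t\,a\,(t'\,a\,u),&\mathsf{Both}'\,X\,X'\,t\,u\to X\,t\,(X'\,t\,u).
\end{array}$$

Each cost or bound has an integer *value*. We put $|\mathsf{Zero}|=0$ and $|\mathsf{Val}\,a|=a$. The symbols $\mathsf{Next}$ and $\mathsf{Next}'$ subtract one, and $\mathsf{Both}$ and $\mathsf{Both}'$ take the minimum. In particular, costs have values at most 0.

**Lemma 7.** Let $W=\mathbb N$, let $t$ be a cost, $X$ a bound, and $u$ a term of sort $o$.

(a) Every run from $t\,a\,u$ stops or passes control to $u$ after finitely many steps. Some run passes control to $u$ iff $a+|t|\ge0$.

(b) The same holds for $X\,t\,u$, with the condition $|X|+|t|\ge0$.

*Proof.* (a) By induction on $t$, for all $a$ and $u$. The case of $\mathsf{Zero}$ is clear. The term $\mathsf{Next}\,t\,a\,u$ can reach $u$ iff some natural number $a'<a$ satisfies $a'+|t|\ge0$. Since $|t|\le0$, this means $a-1+|t|\ge0$. For $\mathsf{Both}$, apply the induction hypothesis twice.

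(b) By induction on $X$, for all $t$ and $u$, using (a) for $\mathsf{Val}$. ∎

From now on we compare registers through their values. We only compile systems whose atoms relate registers of the same representation.

For each clause $\gamma$, we define a symbol $\mathsf{Low}_\gamma$ that lowers a new tuple until it satisfies $\gamma$. When registers are closures, its rule is

$$\mathsf{Low}_\gamma\,\vec y\,v\,\vec x\to v\,\gamma[\vec x,\vec y].$$

The tuple $\gamma[\vec x,\vec y]$ is obtained from $\vec x$ by processing the atoms of $\gamma$ in turn. The atom $x_p\le y_j$ replaces the $p$-th component $r$ by $\mathsf{Both}\,r\,y_j$. The atom $x_p<y_j$ replaces it by $\mathsf{Both}\,r\,(\mathsf{Next}\,y_j)$. For bounds, we use the primed symbols.

When registers are data, the right-hand side is instead a chain of primitives ending with $v\,\vec x$. The two kinds of atoms contribute $\mathsf{meet}\,x_p\,y_j\,(\lambda x_p.\,\cdots)$ and $\mathsf{dec}\,y_j\,(\lambda y.\,\mathsf{meet}\,x_p\,y\,(\lambda x_p.\,\cdots))$ respectively.

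In both cases, the following properties hold by construction.

- **(L1)** Every run from $\mathsf{Low}_\gamma\,\vec y\,v\,\vec x$ stops or reaches, in finitely many steps, a term $v\,\vec x'$ with $\vec x'\le\vec x$ and $\gamma(\vec x',\vec y)$.
- **(L2)** If $\vec b\le\vec x$ and $\gamma(\vec b,\vec y)$, then some run reaches a term $v\,\vec x'$ with $\vec b\le\vec x'$.

**Definition 8 (Program of a register system).** The program of a system with initial state $q_0$ and history condition $\Phi$ has the auxiliary rules above and

$$\begin{array}{l}
S\,a\to\mathsf{New}\,a\,(\mathsf{Go}_{q_0}\,a\,(\mathsf{New}\,a)),\\
\mathsf{Add}\,L\,\vec y\,v\to L\,(\mathsf{Low}_\gamma\,\vec y\,v),\\
\mathsf{Go}_q\,a\,L\,\vec x\to\mathsf{Check}\,a\,\vec x\,\big(\mathsf{Add}\,L\,\vec x\,(\mathsf{Low}_\gamma\,\vec x\,(\mathsf{Go}_{q'}\,a\,(\mathsf{Add}\,L\,\vec x)))\big).
\end{array}$$

There is one $\mathsf{Add}$ rule for each clause $\gamma$ of $\Phi$, and one $\mathsf{Go}$ rule for each transition $(q,\gamma,q')$. The program comes in three versions. Each fixes the rules of $\mathsf{New}$ and $\mathsf{Check}$, and a set $V_a$ of tuples for each input $a$.

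- **Version I** ($W=\mathbb N$). All registers are costs. We put $\mathsf{New}\,a\,v\to v\,\mathsf{Zero}\dots\mathsf{Zero}$ and $\mathsf{Check}\,a\,\vec x\,u\to x_1\,a\,(\cdots(x_k\,a\,u))$. Here $V_a=\{-a,\dots,0\}^k$.
- **Version II** ($W=\mathbb N$, for the systems $\mathcal B_M$). The second coordinates of points are costs, and the other registers are bounds. $\mathsf{New}\,a\,v$ passes to $v$ the term $\mathsf{Zero}$ for each cost and a term $\mathsf{Val}\,a'$ for each bound, each $a'$ being chosen by $\mathsf{any}$. Before passing control to its last argument, $\mathsf{Check}$ runs in sequence $e^+\,e^-$ for each point $e$, then $g\,\mathsf{Zero}$ and $\ell\,\mathsf{Zero}$. Here $V_a=V_\infty$.
- **Version III** ($W$ an ordinal). All registers are data. We put $\mathsf{New}\,a\,v\to v\,a\dots a$ and $\mathsf{Check}\,a\,\vec x\,u\to u$. Here $V_a=\{b\mid b\le a\}^k$.

If the registers have order at most $j$, then $v$ has order $j+1$, $L$ has order $j+2$, and $\mathsf{Add}$ and $\mathsf{Go}_q$ have order $j+3$. So Version I is plain and has order 4. Version II uses $\mathsf{dec}$ and $\mathsf{any}$ and has order 5. Version III uses $\mathsf{dec}$ and $\mathsf{meet}$ and has order 3.

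**Lemma 9 (Simulation).** In each version, if $S\,a$ has an infinite run, then the system has a trace in $V_a$. If the system has an initial trace in $V_a$, then $S\,a$ has an infinite run.

*Proof.* Given register tuples $\vec x_0,\vec x_1,\dots$, put $L_0=\mathsf{New}\,a$ and $L_{n+1}=\mathsf{Add}\,L_n\,\vec x_n$. We first show the following, for all $v$.

- **(H1)** Every run from $L_n\,v$ stops or reaches, in finitely many steps, a term $v\,\vec x$ with $\Phi(\vec x,\vec x_i)$ for all $i<n$.
- **(H2)** If $\vec b\in V_a$ and $\Phi(\vec b,\vec x_i)$ for all $i<n$, then some run from $L_n\,v$ reaches a term $v\,\vec x$ with $\vec b\le\vec x$.

For $n=0$, both follow from the rule of $\mathsf{New}$. For $n+1$, a run first moves to $L_n\,(\mathsf{Low}_\gamma\,\vec x_n\,v)$ for a clause $\gamma$ of $\Phi$. Then (H1) follows from the induction hypothesis and (L1), since lowering a tuple preserves the conditions it already satisfies. For (H2), choose $\gamma$ with $\gamma(\vec b,\vec x_n)$, and use the induction hypothesis and (L2).

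Now take an infinite run from $S\,a$. By Lemma 7, (H1) and (L1), it passes through terms $\mathsf{Go}_{q_n}\,a\,L_n\,\vec x_n$ for all $n$, and each check succeeds. The values of $\vec x_n$ lie in $V_a$: by Lemma 7 in Versions I and II, and because all data are at most $a$ in Version III. By (H1), (L1) and monotonicity, they form a trace.

Conversely, let $(q_n,\vec b_n)$ be an initial trace in $V_a$. We build a run through terms $\mathsf{Go}_{q_n}\,a\,L_n\,\vec x_n$ with $\vec b_n\le\vec x_n$. The first is given by (H2). At stage $n$, the check can succeed by Lemma 7, since $\vec b_n\le\vec x_n$. By monotonicity, $\Phi(\vec b_{n+1},\vec x_i)$ holds for all $i\le n$, and $\gamma(\vec b_{n+1},\vec x_n)$ holds for the transition used by the trace. So (H2) and (L2) give $\vec x_{n+1}$. ∎

For the upper bounds, we use that it is decidable whether the tree generated by a higher-order recursion scheme is finite [19, 14].

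**Lemma 10.** Termination on $\mathbb N$ is in $\Pi^1_1$. For programs without $\mathsf{any}$, it is decidable whether a given $S\,n$ has an infinite run, so termination on $\mathbb N$ is in $\Pi^0_1$.

*Proof.* The first claim holds because the step relation is decidable.

Without $\mathsf{any}$, the runs from $S\,n$ only use the values $0,\dots,n$. Replace $\delta$ by the sort of functions with $n+1$ arguments of sort $o$, and each value $i$ by the $i$-th projection. Then $\mathsf{dec}$ and $\mathsf{meet}$ are definable by case analysis. Let each step emit a terminal with one child for each possible successor. The resulting recursion scheme generates the tree of runs from $S\,n$. This tree is finitely branching, so it is infinite iff there is an infinite run. ∎

We can now prove the first main result.

**Theorem 11.**

(a) Termination on $\mathbb N$ of plain programs is $\Pi^0_1$-complete, already at order 4.

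(b) Termination on $\mathbb N$ of programs using only $\mathsf{dec}$ and $\mathsf{any}$ is $\Pi^1_1$-complete, already at order 5.

(c) For programs of order 3 using only $\mathsf{dec}$ and $\mathsf{meet}$, termination on $\mathbb N$ is $\Pi^0_1$-complete, and termination on all well-founded orders is $\Pi^0_1$-hard.

*Proof.* Lemma 10 gives the upper bounds.

(a) Take Version I of the program of $\mathcal A_M$. Adding $a$ to every register turns traces in $\{-a,\dots,0\}^{14}$ into traces in $\{0,\dots,a\}^{14}$, and conversely. By Lemmas 5 and 9, the program terminates on $\mathbb N$ iff $M$ does not halt. The halting problem for two-counter machines is $\Sigma^0_1$-complete [18].

(b) Take Version II of the program of $\mathcal B_M$. Its atoms relate costs to costs and bounds to bounds. By Lemmas 6 and 9, it terminates on $\mathbb N$ iff $M$ has no recurring computation.

(c) Take Version III of the program of $\mathcal A_M$. If $M$ halts, it has an infinite run over $\mathbb N$. If it has an infinite run over some well-founded order, then $M$ halts. ∎

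Order 3 in part (c) is due to continuation passing. In direct style, $L$ is a function that returns a tuple of data, and the program is a second-order one.

**Corollary 12.**

(a) No sound criterion with effectively checkable certificates accepts all plain programs of order 4 that terminate on $\mathbb N$.

(b) No computable function of such a program bounds its least diverging input, when there is one.

(c) For each recursive ordinal $\alpha$, some program of order 5 terminates on $\mathbb N$ and has a tree of runs of height greater than $\alpha$.

*Proof.* (a) A $\Pi^0_1$-complete set is not recursively enumerable. (b) Otherwise, Lemma 10 would decide termination. (c) For recursive $\alpha$, being a well-founded computable tree of height at most $\alpha$ is a $\Delta^1_1$ property, and a $\Pi^1_1$-complete set is not $\Delta^1_1$. ∎

The choice between rules is essential for Theorem 11(a).

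**Proposition 13.** Termination on $\mathbb N$ is decidable, at all orders, for plain programs with at most one rule per symbol.

*Proof.* Up to data, all runs follow one maximal sequence of steps, until some $\mathsf{dec}$ blocks. Call *depth* of a value in this sequence the number of $\mathsf{dec}$ steps that lead to it from the input. Then $S\,n$ has an infinite run iff the sequence is infinite and all depths are at most $n$.

Replace $\delta$ by $o$ and the input by a terminal $e$. If $\mathsf{dec}\,a\,v$ continues with $v\,a$ and each step emits a terminal, we obtain a scheme whose tree is infinite iff the sequence is. So this is decidable.

Next, let $c$ be a unary terminal, and read $\mathsf{dec}\,a\,v$ as a choice between $c\,a$ and $v\,(c\,a)$. This nondeterministic scheme generates the words $c^m e$, where $m$ ranges over the positive depths. It is decidable whether a letter occurs unboundedly often in the words generated by such a scheme [7]. ∎

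## 5 Strong normalization in $\lambda\Pi/\mathcal R$

Strong normalization differs from the termination of programs in two ways. Reduction may take place anywhere in a term, and symbols may be applied to arbitrary typable arguments. We now adapt the construction to this setting, and make it orthogonal.

Let $o:\mathrm{TYPE}$, let $\mathsf s:o\Rightarrow o$ be undefined, and put $T=o\Rightarrow o$. Registers have type $T$, and $k=14$. Given a deterministic two-counter machine $M$, we may assume that every state of $\mathcal A_M$ has an outgoing transition. Let $\mathcal R_M$ be the system

$$\begin{array}{rcl}
\mathsf{dec}\,(\mathsf s\,x)\,t&\to&t\,x\\
\mathsf K\,x\,y&\to&x\\
\mathsf{Next}\,t\,x&\to&\mathsf{dec}\,x\,t\\
\mathsf{Both}\,t\,t'\,x&\to&\mathsf{dec}\,(t\,x)\,(\mathsf K\,(t'\,x))\\
\mathsf{Low}_\gamma\,\vec y\,v\,\vec x&\to&v\,\gamma[\vec x,\vec y]\\
\mathsf{Add}\,L\,\vec y\,v&\to&\bigoplus_{\gamma}\ L\,(\mathsf{Low}_\gamma\,\vec y\,v)\\
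\mathsf{Go}_q\,a\,L\,\vec x&\to&\mathsf{dec}\,(\mathrm{All}(\vec x)\,a)\,(\mathsf{Run}_q\,a\,L\,\vec x)\\
\mathsf{Run}_q\,a\,L\,\vec x\,y&\to&\bigoplus_{(q,\gamma,q')}\ \mathsf{Add}\,L\,\vec x\,(\mathsf{Low}_\gamma\,\vec x\,(\mathsf{Go}_{q'}\,a\,(\mathsf{Add}\,L\,\vec x)))
\end{array}$$

The first sum ranges over the clauses of $\Phi_0$, and the second over the transitions leaving $q$. We use the abbreviations

$$r_1\oplus\dots\oplus r_n=\mathsf K\,r_1\,(\mathsf K\,r_2\,(\cdots r_n)),\qquad \mathrm{All}(\vec x)=\mathsf{Both}\,x_1\,(\mathsf{Both}\,x_2\,(\cdots x_k)).$$

Both sides of each rule have type $o$. The variables $x,y,a$ have type $o$, and $t,t',x_p,y_p$ have type $T$. Moreover $v:T^k\Rightarrow o$ and $L:(T^k\Rightarrow o)\Rightarrow o$. So the order is 4.

Each defined symbol has one rule, and the rules are left-linear. Hence ${\to}={\to_\beta}\cup{\to_{\mathcal R_M}}$ is confluent [13]. Since the rules are simply typed, it also preserves typing.

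We use the model of [6], which for simple types reads as follows. A term is *computable* at type $o$ if it terminates. It is computable at $A\Rightarrow B$ if it maps terms computable at $A$ to terms computable at $B$. Computable terms terminate. The Adequacy lemma of [6] states that, if $\to$ is locally confluent and preserves typing, and every symbol is computable, then every term typable in $\lambda\Pi/\mathcal R$ terminates.

**Theorem 14.** The relation $\to$ terminates on the terms typable in $\lambda\Pi/\mathcal R_M$ iff $M$ does not halt.

Hence strong normalization is undecidable, and not even recursively enumerable, for the finite, orthogonal, simply typed systems of order 4 in which:

- the only rule with a non-variable argument is $\mathsf{dec}\,(\mathsf s\,x)\,t\to t\,x$;
- no right-hand side contains a constructor or an abstraction.

*Proof.* We give every term a value: $|\mathsf{Next}\,t|=|t|-1$, $|\mathsf{Both}\,t\,t'|=\min(|t|,|t'|)$, and $|t|=0$ for any other form. Then $\gamma[\vec x,\vec y]$ has the largest values that are at most those of $\vec x$ and satisfy $\gamma$ with $\vec y$.

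*Assume that $M$ halts.* By Lemma 5, $\mathcal A_M$ has an initial trace $(q_n,\vec b_n)$ in some $\{-B,\dots,0\}^k$. Let $z:o$ be a variable, $a=\mathsf s^{B+1}z$ and $Z=\mathsf K\,a$.

Let $t$ be built from $Z$ by $\mathsf{Next}$ and $\mathsf{Both}$. If $n+|t|\ge0$, then $t\,(\mathsf s^nz)\to^*a$, by induction on $t$. So, when $\vec x$ consists of such terms with values at least $-B$, the $\mathsf{dec}$ in the rule of $\mathsf{Go}_q$ can fire.

Put $L_0=\lambda v.\,v\,Z\dots Z$, $\vec x_0=Z\dots Z$ and $L_{n+1}=\mathsf{Add}\,L_n\,\vec x_n$. We follow the second half of the proof of Lemma 9, reducing inside a summand instead of choosing a rule. This gives tuples $\vec x_n\ge\vec b_n$ such that $\mathsf{Go}_{q_n}\,a\,L_n\,\vec x_n$ reduces, in at least one step, to a term containing $\mathsf{Go}_{q_{n+1}}\,a\,L_{n+1}\,\vec x_{n+1}$. So the typable term $\mathsf{Go}_{q_0}\,a\,L_0\,\vec x_0$ does not terminate.

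*Assume that $M$ does not halt.* We show that every symbol is computable. Call a term *bad* if it does not terminate. An infinite reduction from a symbol applied to terminating arguments must eventually take a step at the root. This gives three facts, where all arguments are assumed to terminate.

- **(F1)** A defined symbol applied to fewer arguments than its rule needs is not bad.
- **(F2)** If $f\,\vec x\to r$ is a rule other than that of $\mathsf{dec}$, and $f\,\vec t$ is bad, then $r[\vec t/\vec x]$ is bad.
- **(F3)** If $\mathsf{dec}\,u\,t$ is bad, then $u\to^*\mathsf s\,u'$ for some $u'$ such that $t\,u'$ is bad.

The undefined symbols are computable. By (F2) and (F3), so are $\mathsf{dec}$, $\mathsf K$, $\mathsf{Next}$, $\mathsf{Both}$, $\mathsf{Low}_\gamma$ and $\mathsf{Add}$, in this order. In particular, a bad sum has a bad summand. If all $\mathsf{Go}_q$ are computable, then so are all $\mathsf{Run}_q$, by (F2). It remains to treat $\mathsf{Go}_q$.

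For a terminating term $a$, let $h(a)$ be the largest $n$ such that $a$ reduces to a term $\mathsf s^na'$. It exists because $a$ has finitely many reducts.

*Claim 1. If $a$ terminates and $t\,a$ reduces to a term $\mathsf s\,u$, then $h(a)+|t|\ge0$.*

We use induction on $t$. If $t=\mathsf{Next}\,t_1$, the reduction must fire the rule of $\mathsf{Next}$ and then that of $\mathsf{dec}$. So $a\to^*\mathsf s\,a_1$ and $t_1\,a_1\to^*\mathsf s\,u$, and $h(a)\ge h(a_1)+1\ge1-|t_1|$.

If $t=\mathsf{Both}\,t_1\,t_2$, it must fire the rules of $\mathsf{Both}$, $\mathsf{dec}$ and $\mathsf K$. So both $t_1\,a$ and $t_2\,a$ reduce to terms headed by $\mathsf s$, and the induction hypothesis applies to each. In every other case, $|t|=0$.

*Claim 2. Let $L_0,\vec x_0,\dots,\vec x_{n-1}$ be computable, and $L_{i+1}=\mathsf{Add}\,L_i\,\vec x_i$. If $v$ terminates and $L_n\,v$ is bad, then there is a computable $\vec x$ such that $v\,\vec x$ is bad and $\Phi_0(\vec x,\vec x_i)$ holds for all $i<n$.*

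We use induction on $n$. For $n=0$, the term $v$ is not computable, since $L_0$ is, and this gives $\vec x$.

For $n+1$, by (F2), some summand $L_n\,(\mathsf{Low}_\gamma\,\vec x_n\,v)$ is bad. Its argument terminates by (F1). The induction hypothesis gives a computable $\vec x$ that satisfies the earlier conditions and makes $\mathsf{Low}_\gamma\,\vec x_n\,v\,\vec x$ bad. By (F2), $v\,\gamma[\vec x,\vec x_n]$ is bad. The tuple $\gamma[\vec x,\vec x_n]$ is computable and satisfies $\gamma$ with $\vec x_n$. It satisfies the earlier conditions by monotonicity. This proves the claim.

Suppose now that $\mathsf{Go}_{q_0}\,a\,L_0\,\vec x_0$ is bad, for some state $q_0$ and computable arguments. We construct states $q_n$ and computable tuples $\vec x_n$ such that $\mathsf{Go}_{q_n}\,a\,L_n\,\vec x_n$ is bad, where $L_{n+1}=\mathsf{Add}\,L_n\,\vec x_n$.

At stage $n$, facts (F1)–(F3) give a terminating $u$ such that $\mathrm{All}(\vec x_n)\,a\to^*\mathsf s\,u$ and $\mathsf{Run}_{q_n}\,a\,L_n\,\vec x_n\,u$ is bad. By Claim 1, the values of $\vec x_n$ lie in $\{-h(a),\dots,0\}$.

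By (F2), there is a transition $(q_n,\gamma,q_{n+1})$ such that $L_{n+1}\,v$ is bad, where

$$v=\mathsf{Low}_\gamma\,\vec x_n\,(\mathsf{Go}_{q_{n+1}}\,a\,L_{n+1}).$$

The term $v$ terminates by (F1). Take $\vec x$ from Claim 2, and put $\vec x_{n+1}=\gamma[\vec x,\vec x_n]$. By (F2), $\mathsf{Go}_{q_{n+1}}\,a\,L_{n+1}\,\vec x_{n+1}$ is bad. Moreover, $\gamma(\vec x_{n+1},\vec x_n)$ holds, and $\Phi_0(\vec x_{n+1},\vec x_i)$ holds for all $i\le n$.

Adding $h(a)$ to all values gives a trace of $\mathcal A_M$ in $\mathbb N$. By Lemma 5, $M$ halts, a contradiction. ∎

## 6 Comparison with other criteria and undecidability results

The systems $\mathcal R_M$ lie in the simplest part of the setting of [6]. They have no dependent types, no type-level rules and no critical pairs. Their higher-order variables are direct arguments of the left-hand sides, as in plain function-passing systems. By Theorem 14, every effective sound criterion misses some terminating system of this form. This applies to size-change termination [21, 6], static dependency pairs [8] and size annotations [5], and to any effective refinement of them.

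Kuwahara, Terauchi, Unno and Kobayashi [15] give a method for higher-order termination that is complete relative to reachability analysis and ranking function inference. Theorem 11 shows that such hypotheses cannot be discharged effectively, even for programs without arithmetic.

Earlier undecidability results for restricted programs use operations that ours lack. Ben-Amram [3] shows that size-change termination becomes undecidable with difference constraints, which allow increments. Mayr's lossy counter machines [17] also increment. Cons-free programs [10] do not build data, but they test it exactly.

Two ingredients of Section 3 have precedents. Restarting a machine so that its simulation eventually becomes faithful is a technique from the study of lossy machines [17]. Constraints between all pairs of tuples, expressed through several linear orders, are used in Kieroński's undecidability proof for two-variable logic [12]. Here negation is not available, and the antichain provides it.

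On the positive side, the closest results concern boundedness for recursion schemes. The diagonal problem is decidable for all schemes [7], and acceptance by cost automata is decidable for safe schemes [2]. The programs of Section 4 are not safe, since their continuations capture registers of lower order.

## 7 Conclusion and future work

At first order, the size-change principle is a decision procedure for its own abstraction. We have shown that, on finite data, no extension to higher types can have this property. The problem is $\Pi^0_1$-complete when programs only decrease their input, and $\Pi^1_1$-complete when unknown sizes are allowed. The obstruction is already present in strong normalization for orthogonal, simply typed rules.

These results delimit what a termination checker can do, and do not provide a new criterion. They also have two limits.

First, we have not shown that the orders 3, 4 and 5 in Theorem 11 are optimal. In particular, we do not settle termination on $\mathbb N$ for plain programs of order at most 3. Our construction passes closures to continuations, which requires order 4.

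Second, our lower bounds say nothing about programs without $\mathsf{meet}$ when termination is required on all well-founded orders. Parts (a) and (b) of Theorem 11 use the finiteness of data, as Example 2 does, and part (c) uses fan-in.
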